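\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{{2^*}}
\newcommand{\tz}{{2^\#}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}^{N-1}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\pa}{$(\mathcal{P}_\alpha)$}

\newtheorem*{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{proposition}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}

\begin{document}

\title[An isoperimetric proof for a critical Neumann problem]
{An isoperimetric proof of the threshold theorem for least energy
solutions of a critical Neumann problem with a critical lower-order term}
\author{Claude}
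\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the equation
$$
-\Delta u+au=u^{\frac{N+2}{N-2}}-\alpha u^{\frac{N}{N-2}},\qquad u>0,
$$
with the homogeneous Neumann condition on a smooth bounded domain of
$\Rb^N$, where $a>0$ and $\alpha\geq0$. Costa and Gir\~ao proved, for
$N\geq5$, that least energy solutions exist for $\alpha$ below a finite
positive threshold and do not exist above it. We give a short,
self-contained proof, in which one isoperimetric inequality and one
symmetrization take the place of the blow-up and spectral analysis. The
proof also covers $N=4$ and bounds the threshold independently of $a$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Om\subset\Rb^N$ is a smooth bounded domain, $N\geq4$, and
$$
\ts=\frac{2N}{N-2},\qquad \tz=\frac{2(N-1)}{N-2}.
$$
Given $a>0$ and a parameter $\alpha\geq0$, we study the problem
\begin{equation}\tag{$\mathcal{P}_\alpha$}
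\left\{\begin{array}{ll}
-\Delta u+au=u^{\ts-1}-\alpha u^{\tz-1}&\mbox{in }\Om,\\
u>0&\mbox{in }\Om,\\
\frac{\partial u}{\partial\nu}=0&\mbox{on }\partial\Om.
\end{array}\right.
\end{equation}
For $\alpha=0$, least energy solutions were found by Adimurthi and
Mancini~\cite{AM} and by X.J.~Wang~\cite{WX}. Wang also showed that they
exist for every $\alpha$ if $\tz$ is replaced by an exponent in
$]2,\tz[$. Costa and Gir\~ao~\cite{CG} discovered that this stops being
true at $\tz$. For $N\geq5$, the following result is theirs.

\begin{Main}
There is a number $\alpha_0=\alpha_0(a,\Om)\in\,]0,+\infty[$ such that
\pa\ admits a least energy solution when $\alpha<\alpha_0$, and admits
none when $\alpha>\alpha_0$.
\end{Main}

The difficult point is that $\alpha_0$ is finite. In~\cite{CG} this is
shown by contradiction, with the method of Adimurthi, Pacella and
Yadava~\cite{APY}. Least energy solutions are blown up as
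$\alpha\to+\infty$, the limit is identified, and the solutions are
projected on the manifold of instantons. The energy is then expanded to
second order, and the quadratic term is controlled through the
convergence of the spectra of the linearized problems. The same scheme is
used by Gir\~ao~\cite{G1,G2} for related inequalities and, recently, by
Deng, Shi and Wang~\cite{DSW} for a nonlinear boundary condition, always
with $N\geq5$.

Our proof uses none of these steps. Its idea is as follows. Up to a
factor $1-C|E|^{1/N}$, a set $E\subset\Om$ has at least the relative
perimeter of a half ball of the same volume in a half space. Given
$u\geq0$, we choose a function $G$ whose slope at $t$ is this factor for
the set $E=\{u>t\}$. Then the symmetrization of $G(u)$ in the half space
has no more Dirichlet energy than $u$. On the other hand, Chebyshev's
inequality shows that, if $\int u^\ts=1$, passing from $u$ to $G(u)$
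lowers this integral by at most $C\int u^\tz$. Hence, with $S$ the best
Sobolev constant of $\Rb^N$,
\begin{equation}\label{intro}
\frac{S}{2^{2/N}}\leq\int_\Om|\nabla u|^2+A\int_\Om|u|^\tz
\qquad\mbox{whenever }\int_\Om|u|^\ts=1.
\end{equation}
This inequality gives both the finiteness of $\alpha_0$ and the
compactness needed below $\alpha_0$.

For $N\geq5$, inequality \eqref{intro} is a minor variant of Gir\~ao's
inequality \cite{G1,G2}; what we contribute is its proof. An earlier
inequality of this kind is due to M.~Zhu~\cite{Zh}. The use of relative
isoperimetric inequalities to symmetrize functions that do not vanish on
the boundary is well established; see Lions, Pacella and
Tricarico~\cite{LPT} and Cianchi~\cite{Ci}. The work closest to ours in
method is that of Morpurgo, Nardulli and Qin~\cite{MNQ} (see
also~\cite{MQ}). On manifolds without boundary, they pass from an
isoperimetric inequality with error linear in the volume to a sharp
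$W^{1,p}$ Sobolev inequality with an $L^p$ remainder. Our symmetrized
function is the analogue of the auxiliary function in the proof of their
Theorem~3. We estimate the loss differently, so as to reach the remainder
$\int|u|^\tz$. The isoperimetric inequality we need is also known: for
small volumes, the leading term of the profile is in Bayle and
Rosales~\cite{BR}, and the next one in Fall~\cite{F}. We prove it
directly, so that no part of the difficulty is left to these references.

Section~\ref{setting} fixes the notation and contains the complete
statement. Section~\ref{existence} treats existence. In
Section~\ref{nonexistence} we prove \eqref{intro} and deduce
nonexistence. The Appendix recalls the explicit formula for the energy on
the Nehari manifold. The additional results of~\cite{CG} on the case
$\alpha=\alpha_0$ are not part of the theorem and are not considered here.

\section{The variational setting and the main result}\label{setting}

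We write $|u|_p$ for the norm of $L^p(\Om)$ and set
$\|u\|^2:=|\nabla u|_2^2+a|u|_2^2$. Integrals with no indicated domain
are taken over $\Om$. The exponents satisfy
$$
\tz=\Big(1-\frac1N\Big)\ts=1+\frac{\ts}{2},\qquad
\ts-\tz=\tz-2=\frac2{N-2}.
$$
By Aubin~\cite{Au} and Talenti~\cite{T}, the best constant in
\begin{equation}\label{sobolev}
S\Big(\int_{\Rb^N}|v|^\ts\Big)^{2/\ts}\leq\int_{\Rb^N}|\nabla v|^2,
\qquad v\in H^1(\Rb^N),
\end{equation}
and the instanton $U(x):=\big(1+\frac{|x|^2}{N(N-2)}\big)^{-\frac{N-2}2}$,
which solves $-\Delta U=U^{\ts-1}$, are related by
$\int_{\Rb^N}|\nabla U|^2=\int_{\Rb^N}U^\ts=S^{N/2}$. We put
$$
\sigma:=\frac{S}{2^{2/N}},\qquad
c^*:=\frac{\sigma^{N/2}}{N}=\frac{S^{N/2}}{2N}.
$$

The energy associated with \pa, and its radial derivative, are
\begin{align*}
\Phi_\alpha(u)&:=\frac12\|u\|^2+\frac\alpha\tz|u|_\tz^\tz
-\frac1\ts|u|_\ts^\ts,\\
J_\alpha(u)&:=\Phi_\alpha'(u)u=\|u\|^2+\alpha|u|_\tz^\tz-|u|_\ts^\ts,
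\end{align*}
and the Nehari manifold is
$\Nc_\alpha:=\{u\in H^1(\Om)\setminus\{0\}:J_\alpha(u)=0\}$. For
$u\neq0$, the function $t^{-2}J_\alpha(tu)$ is a quadratic polynomial in
$t^{2/(N-2)}$. It vanishes at exactly one $t=t_\alpha(u)>0$, where it
passes from positive to negative values. Therefore
$$
\Psi_\alpha(u):=\max_{t>0}\Phi_\alpha(tu)=\Phi_\alpha(t_\alpha(u)u).
$$
A \emph{least energy solution} is a solution of \pa\ whose energy is
$$
c_\alpha:=\inf_{\Nc_\alpha}\Phi_\alpha
=\inf_{H^1(\Om)\setminus\{0\}}\Psi_\alpha .
$$
For fixed $u\ne0$, $\Psi_\alpha(u)$ is strictly increasing in $\alpha$.
In particular, $c_\alpha$ is nondecreasing. On $\Nc_\alpha$ the energy
coincides with
$$
F_\alpha(u):=\Phi_\alpha(u)-\frac1\ts J_\alpha(u)
=\frac1N\Big(\|u\|^2+\frac{\alpha}{\tz}|u|_\tz^\tz\Big),
$$
which increases strictly along rays. Since $J_\alpha(u)<0$ forces
$u\neq0$ and $t_\alpha(u)<1$,
\begin{equation}\label{negative}
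J_\alpha(u)<0\quad\Longrightarrow\quad
c_\alpha<F_\alpha(u)<\frac1N|u|_\ts^\ts.
\end{equation}

Here is the complete statement. It contains Theorem~2.1 of~\cite{CG}.

\begin{Thm}\label{theorem}
Suppose $N\geq4$ and $a>0$. There is a number $\alpha_0=\alpha_0(a,\Om)$,
lying between two positive constants that depend only on $\Om$, with the
following properties.
\begin{enumerate}
\item[(i)] For $0\leq\alpha<\alpha_0$, problem \pa\ admits a least energy
solution.
\item[(ii)] For $\alpha>\alpha_0$ it admits none, and every
$u\in H^1(\Om)\setminus\{0\}$ satisfies
\begin{equation}\label{energy}
\frac{S}{2^{\frac2N}}\leq\frac{\beta}{(\tz)^{\frac2N}}
\left[\Big(\delta+\sqrt{\delta^2+1}\Big)^N
+\frac\ts2\Big(\delta+\sqrt{\delta^2+1}\Big)^{N-2}\right]^{\frac2N},
\end{equation}
where
$$
\beta:=\frac{\|u\|^2}{|u|_\ts^2},\qquad
\delta:=\frac{\alpha|u|_\tz^\tz}{2\|u\|\,|u|_\ts^{\ts/2}}.
$$
No larger constant can be placed on the left of \eqref{energy}.
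\end{enumerate}
\end{Thm}

The theorem rests on the homogeneous form of \eqref{intro}:

\begin{proposition}\label{key}
There is a constant $A=A(\Om)$ such that
\begin{equation}\label{main}
\sigma|u|_\ts^2\leq|\nabla u|_2^2+A\,\frac{|u|_\tz^\tz}{|u|_\ts^{\tz-2}}
\qquad\mbox{for all }u\in H^1(\Om)\setminus\{0\}.
\end{equation}
\end{proposition}

Its proof, in Section~\ref{nonexistence}, does not depend on
Section~\ref{existence}.

\section{Existence of least energy solutions}\label{existence}

This section follows the standard scheme of Br\'ezis and
Nirenberg~\cite{BN}. We first compare $c_\alpha$ with $c^*$, using the
test functions of \cite{AM,WX}, and then show that levels below $c^*$ are
attained.

\begin{lemma}\label{test}
For every $\alpha\geq0$ we have $c_\alpha\leq c^*$. There is
$\alpha_1=\alpha_1(\Om)>0$ such that $c_\alpha<c^*$ for $\alpha<\alpha_1$.
\end{lemma}

\begin{proof}
Enclose $\Om$ in a ball whose boundary touches $\partial\Om$. In suitable
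coordinates, $0\in\partial\Om$ and $\Om\subset B_R(Re_N)\subset\Rb^N_+$.
Near $0$ the domain is given by $x_N>\rho(x')$, with $\rho(0)=0$,
$\nabla\rho(0)=0$ and $\rho(x')\geq|x'|^2/(2R)$. By Taylor's formula, the
outward normal satisfies
$$
\sqrt{1+|\nabla\rho|^2}\;x\cdot\nu=x'\cdot\nabla\rho-\rho
=\rho+O(|x'|^3).
$$
So $x\cdot\nu\geq|x|^2/(4R)$ on $\partial\Om\cap B_r(0)$, for some $r>0$.

Let $U_\eps(x):=\eps^{-\frac{N-2}2}U(x/\eps)$. By scaling,
\begin{equation}\label{lower}
|U_\eps|_\tz^\tz\leq\eps\int_{\Rb^N}U^\tz,\qquad
|U_\eps|_2^2\leq C\int_{\Rb^N}|x|^{-\frac12}U_\eps^2=O(\eps^{\frac32}),
\end{equation}
the integrals being finite because $N\geq4$. As $\eps\to0$, the sets
$\Om/\eps$ converge to $\Rb^N_+$. Hence $\|U_\eps\|^2$ and
$|U_\eps|_\ts^\ts$ tend to $S^{N/2}/2$. It follows that
$t_\alpha(U_\eps)\to1$ and $\Psi_\alpha(U_\eps)\to c^*$, which proves the
first assertion.

For the second, note that
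$U_\eps\nabla U_\eps=-\frac{x}{N\eps}U_\eps^\tz$. Green's formula gives
\begin{equation}\label{green}
|\nabla U_\eps|_2^2-|U_\eps|_\ts^\ts
=-\frac1{N\eps}\int_{\partial\Om}(x\cdot\nu)\,U_\eps^\tz\,d\Hc .
\end{equation}
The integrand is nonnegative in $B_r(0)$ and is $O(\eps^{N-1})$ outside.
It is at least a positive multiple of $\eps^{3-N}$ on
$\partial\Om\cap\{\eps<|x|<2\eps\}$, whose area is of order $\eps^{N-1}$.
Thus \eqref{green} is at most $-c\eps+O(\eps^{N-2})$, with $c=c(\Om)>0$,
and by \eqref{lower}
$$
J_\alpha(U_\eps)\leq-\Big(c-\alpha\int_{\Rb^N}U^\tz\Big)\eps+o(\eps).
$$
If $\alpha<\alpha_1:=c/\int_{\Rb^N}U^\tz$, this is negative for small
$\eps$. Then \eqref{negative} and $\Om\subset\Rb^N_+$ yield
$c_\alpha<\frac1N|U_\eps|_\ts^\ts\leq c^*$.
\end{proof}

\begin{lemma}\label{attained}
If $c_\alpha<c^*$, then \pa\ admits a least energy solution.
\end{lemma}

\begin{proof}
Take $u_k\in\Nc_\alpha$ with $F_\alpha(u_k)\to c_\alpha$. Replacing $u_k$
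by $|u_k|$, we may suppose $u_k\geq0$. The sequence is bounded in
$H^1(\Om)$. Along a subsequence, $u_k\weak u$ in $H^1(\Om)$, $u_k\to u$
in $L^\tz(\Om)$ and a.e., and
$$
\|u_k-u\|^2\to b,\qquad|u_k-u|_\ts^\ts\to\ell.
$$
Then $\|u_k\|^2\to\|u\|^2+b$ and, by the Br\'ezis--Lieb lemma~\cite{BL},
$|u_k|_\ts^\ts\to|u|_\ts^\ts+\ell$. Therefore
\begin{equation}\label{split}
c_\alpha=F_\alpha(u)+\frac bN,\qquad J_\alpha(u)=\ell-b.
\end{equation}
In particular $b\leq Nc_\alpha<\sigma^{N/2}$. Applying \eqref{main} to
$u_k-u$ gives $\sigma\ell^{2/\ts}\leq b$ (this is trivial if $\ell=0$).
If $b>0$, then
$$
\ell\leq(b/\sigma)^{\ts/2}=b\,\big(b/\sigma^{N/2}\big)^{\frac2{N-2}}<b.
$$
So $J_\alpha(u)<0$, and \eqref{negative} gives $c_\alpha<F_\alpha(u)$,
contrary to \eqref{split}. Hence $b=0$ and $u_k\to u$ in $H^1(\Om)$. Since
$\|u_k\|^2\leq|u_k|_\ts^\ts\leq C\|u_k\|^\ts$, the limit is not zero, and
it minimizes $\Phi_\alpha$ on $\Nc_\alpha$.

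We have $J_\alpha'(u)u=(2-\ts)\|u\|^2+(\tz-\ts)\alpha|u|_\tz^\tz<0$. Thus
$\Phi_\alpha'(u)=\lambda J_\alpha'(u)$ for a Lagrange multiplier
$\lambda$, and testing with $u$ shows $\lambda=0$. So $u$ is a
nonnegative, nonzero weak solution. It is classical by elliptic
regularity (see~\cite{Ch}), and positive by the strong maximum principle.
\end{proof}

\section{An isoperimetric inequality and nonexistence of least energy
solutions}\label{nonexistence}

We prove the isoperimetric inequality, first for sets of small diameter
and then for all sets. From it we obtain Proposition~\ref{key}, and then
Theorem~\ref{theorem}.

For measurable $E\subset\Om$, let $|E|$ be its volume and
$P(E):=|D\chi_E|(\Om)$ its perimeter relative to $\Om$. We use the
following textbook facts (see \cite[Chapter~3]{AFP}). The total variation
is lower semicontinuous in $L^1$. The space $BV(\Om)$ embeds compactly in
$L^1(\Om)$ and continuously in $L^{N/(N-1)}(\Om)$. When finite, $P(E)$ is
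the $\Hc$ measure of the essential boundary of $E$ in $\Om$, and in any
case $P(E)\leq\Hc(\Om\cap\partial E)$. Finally, a bounded set of volume
$V$ has perimeter at least $N\omega^{1/N}V^{1-1/N}$ in $\Rb^N$, where
$\omega$ is the volume of the unit ball. By reflection, a bounded subset
of $\Rb^N_+$ of volume $V$ has perimeter at least $\kappa V^{1-1/N}$
relative to $\Rb^N_+$, where
$$
\kappa:=N(\omega/2)^{1/N}.
$$

\begin{lemma}\label{local}
There are $d_0,C_0>0$, depending only on $\Om$, such that
$$
\kappa|E|^{1-\frac1N}\leq(1+C_0d)P(E)
$$
whenever $E\subset\Om$ lies in a closed cube of side $d\leq d_0$.
\end{lemma}

\begin{proof}
If the cube misses $\partial\Om$, then $P(E)$ is the perimeter of $E$ in
$\Rb^N$ and the Euclidean inequality applies. Otherwise, place the origin
at a point of $\partial\Om$ in the cube. After a rotation, in a ball
about $0$ of radius depending only on $\Om$, the domain is given by
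$x_N>\rho(x')$, with $|\nabla\rho(x')|\leq C(\Om)|x'|$. For $d_0$ small,
the diffeomorphism $x\mapsto(x',x_N-\rho(x'))$ is defined near the cube
and has Lipschitz constant at most $1+Cd$ there. It sends $E$ to a subset
of $\Rb^N_+$ with the same volume, and with perimeter at most
$(1+Cd)^{N-1}P(E)$ relative to $\Rb^N_+$. Now use the inequality in the
half space.
\end{proof}

To remove the restriction on the diameter, we adapt the classical slicing
argument for the boundedness of isoperimetric regions (see
\cite[Chapter~13]{M}).

\begin{lemma}\label{isoperimetric}
There is $K=K(\Om)>0$ such that, for every measurable $E\subset\Om$,
\begin{equation}\label{iso}
\kappa|E|^{1-\frac1N}\leq P(E)+K|E|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta_0:=1-\frac1N$, $\theta_1:=1-\frac1{2N}$ and
$h(y):=y^{\theta_1}+(1-y)^{\theta_1}-1$. The function $h$ is positive on
$]0,1[$, and behaves like $y^{\theta_1}$ at $0$ and like
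$(1-y)^{\theta_1}$ at $1$. So we can define
$$
L:=2\int_0^1\frac{dy}{h(y)}<\infty,\qquad
K:=\max\Big\{\frac L{d_0},\,C_0L\Big\},\qquad Q(E):=P(E)+K|E|.
$$
Fix $\theta\in\,]\theta_0,\theta_1[$ and consider
$$
\lambda_\theta:=\inf\big\{Q(E)/|E|^\theta:\ E\subset\Om,\ |E|>0\big\}.
$$
Along a minimizing sequence the perimeters are bounded. The volumes stay
away from zero, because $|E|^{\theta_0}\leq CQ(E)$ by the embedding in
$L^{N/(N-1)}(\Om)$, and $\theta>\theta_0$. By compactness and lower
semicontinuity there is a minimizer $E$.

We show that $E$ lies in a small cube. Fix a coordinate $x_i$ and set
$$
E_s:=E\cap\{x_i<s\},\qquad y(s):=|E_s|/|E|.
$$
The function $y$ is Lipschitz and nondecreasing, and goes from $0$ to
$1$. Cutting $E$ adds at most twice the area of the slice: wherever $y$
is differentiable,
\begin{equation}\label{cut}
Q(E_s)+Q(E\setminus E_s)\leq Q(E)+2|E|\,y'(s).
\end{equation}
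Indeed, let $\eta(x)$ be $1$ for $x_i\leq s$, $0$ for $x_i\geq s+\eps$,
and affine in between. By the product rule, the total variations of
$\eta\chi_E$ and $(1-\eta)\chi_E$ in $\Om$ add up to at most
$P(E)+2|E|(y(s+\eps)-y(s))/\eps$. Letting $\eps\to0$ gives \eqref{cut}.

By minimality, the left hand side of \eqref{cut} is at least
$Q(E)\big(y^\theta+(1-y)^\theta\big)$. As $\theta<\theta_1$, we get
$$
2|E|\,y'\geq Q(E)\,h(y)\qquad\mbox{a.e.}
$$
Dividing by $h(y)$ and integrating, we see that the interval $\{0<y<1\}$
has length at most
$$
d:=\frac{L|E|}{Q(E)}\leq\frac LK\leq d_0.
$$
This holds for each $i$. So, up to a null set, $E$ lies in a cube of side
$d$, and Lemma~\ref{local} gives
$$
\kappa|E|^{\theta_0}\leq P(E)+C_0L|E|\,\frac{P(E)}{Q(E)}\leq Q(E).
$$
Thus $\lambda_\theta\geq\kappa|E|^{\theta_0-\theta}
\geq\kappa|\Om|^{\theta_0-\theta}$. This means that
$Q(E')\geq\kappa|\Om|^{\theta_0-\theta}|E'|^\theta$ for every measurable
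$E'\subset\Om$. Since $K$ does not depend on $\theta$, we may let
$\theta\searrow\theta_0$.
\end{proof}

Next comes the P\'olya--Szeg\H o argument, with the error in \eqref{iso}
absorbed by a change of the dependent variable (compare
\cite[Section~4]{MNQ}). We work with polynomials only so that the
critical set has measure zero.

\begin{lemma}\label{symmetrization}
Let $u$ be a nonconstant polynomial, positive on $\bar\Om$. For $t\geq0$,
define
$$
\mu(t):=|\{x\in\Om:u(x)>t\}|,\qquad
g(t):=\Big(1-\frac K\kappa\,\mu(t)^{\frac1N}\Big)^+,
$$
and $G(t):=\int_0^tg(s)\,ds$. Then
$\sigma|G(u)|_\ts^2\leq|\nabla u|_2^2$.
\end{lemma}

\begin{proof}
Let $[m,M]:=u(\bar\Om)$ and $\Gamma_t:=\{x\in\Om:u(x)=t\}$. Inequality
\eqref{iso}, for the set $\{u>t\}$, gives
\begin{equation}\label{level}
\kappa\,\mu(t)^{1-\frac1N}g(t)\leq\Hc(\Gamma_t).
\end{equation}
In particular, $g=0$ on $[0,m[$ and $G(m)=0$.

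Since $\nabla u\neq0$ a.e., the coarea formula shows that $\mu$ is
absolutely continuous, with $-\mu'(t)=\int_{\Gamma_t}|\nabla u|^{-1}d\Hc$
a.e. This is positive for a.e.\ $t\in\,]m,M[$, because $\Gamma_t$ is then
a nonempty hypersurface, by connectedness and Sard's theorem. So
$\mu:[m,M]\to[0,|\Om|]$ has an absolutely continuous inverse $u^*$.

For $x\in\Rb^N$, put $s(x):=\omega|x|^N/2$, so that
$|\nabla s|=\kappa s^{1-1/N}$. Define $v(x):=G(u^*(s(x)))$ if
$s(x)\leq|\Om|$, and $v(x):=0$ otherwise. As $G(m)=0$, this radial
function has an absolutely continuous profile. Moreover,
$$
\frac12\int_{\Rb^N}v^\ts=\int_0^{|\Om|}G(u^*(s))^\ts\,ds=|G(u)|_\ts^\ts.
$$
We now use, in this order, the substitution $s=\mu(t)$, inequality
\eqref{level}, the Cauchy--Schwarz inequality on $\Gamma_t$, and the
coarea formula:
\begin{align*}
\frac12\int_{\Rb^N}|\nabla v|^2
&=\int_0^{|\Om|}\big[\kappa s^{1-\frac1N}g(u^*(s))\,(u^*)'(s)\big]^2ds
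=\int_m^M\frac{\big[\kappa\,\mu(t)^{1-\frac1N}g(t)\big]^2}{-\mu'(t)}\,dt\\
&\leq\int_m^M\frac{\Hc(\Gamma_t)^2}{-\mu'(t)}\,dt
\leq\int_m^M\int_{\Gamma_t}|\nabla u|\,d\Hc\,dt=|\nabla u|_2^2.
\end{align*}
Hence $v\in H^1(\Rb^N)$, and \eqref{sobolev} gives
$2^{2/\ts}S|G(u)|_\ts^2\leq2|\nabla u|_2^2$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We may suppose $u\geq0$. Such a function is a limit in $H^1(\Om)$ of
nonconstant polynomials that are positive on $\bar\Om$: take a
nonnegative extension, mollify, add a small constant, and approximate in
$C^1(\bar\Om)$. So it suffices to treat $u$ as in
Lemma~\ref{symmetrization}, with $|u|_\ts=1$.

Let $X:=|u|_\tz^\tz$. By Chebyshev's inequality, $\mu(s)\leq Xs^{-\tz}$.
Since $N\geq4$, we have $\tz\leq3<N$, and so
$$
0\leq t-G(t)\leq\frac K\kappa\int_0^t\mu(s)^{\frac1N}\,ds
\leq C_1X^{\frac1N}\,t^{1-\tz/N},\qquad
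C_1:=\frac{KN}{\kappa(N-\tz)}.
$$
By convexity, $t^\ts-G(t)^\ts\leq\ts t^{\ts-1}(t-G(t))$. Therefore
$$
1-|G(u)|_\ts^\ts\leq\ts C_1X^{\frac1N}\int u^{\ts-\tz/N}.
$$
Now $\ts-\frac{\tz}N=\big(1-\frac1N\big)\tz+\frac1N\ts$, so H\"older's
inequality bounds the last integral by $X^{1-1/N}$. As
$|G(u)|_\ts\leq1$, Lemma~\ref{symmetrization} yields
$$
|\nabla u|_2^2\geq\sigma|G(u)|_\ts^2\geq\sigma|G(u)|_\ts^\ts
\geq\sigma\,(1-\ts C_1X).
$$
This is \eqref{main}, with $A:=\ts\sigma C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem}]
Let $\alpha\geq\alpha_2:=\tz A/(2\sqrt\sigma)$ and $|u|_\ts=1$. Take
$t:=\sigma^{(N-2)/4}$, so that $t^{\tz-2}=\sqrt\sigma$ and
$\sigma t^2=t^\ts=\sigma^{N/2}$. By \eqref{main},
$$
\Psi_\alpha(u)\geq\Phi_\alpha(tu)
\geq\frac{t^2}2\Big(|\nabla u|_2^2+A|u|_\tz^\tz\Big)-\frac{t^\ts}\ts
\geq\Big(\frac12-\frac1\ts\Big)\sigma^{N/2}=c^*.
$$
Hence $c_\alpha\geq c^*$ for $\alpha\geq\alpha_2$. Together with
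Lemma~\ref{test}, this shows that
$$
\alpha_0:=\sup\{\alpha\geq0:c_\alpha<c^*\}
$$
belongs to $[\alpha_1,\alpha_2]$, an interval that depends only on $\Om$.

If $\alpha<\alpha_0$, then $c_\alpha<c^*$ by monotonicity, and
Lemma~\ref{attained} gives~(i).

If $\alpha>\alpha_0$, then $c_\alpha=c^*$. A least energy solution $u$
would give, for $\alpha'\in\,]\alpha_0,\alpha[$, the contradiction
$$
c^*=c_{\alpha'}\leq\Psi_{\alpha'}(u)<\Psi_\alpha(u)=c^*.
$$
Finally, the right hand side of \eqref{energy} equals
$(N\Psi_\alpha(u))^{2/N}$, by \eqref{psi} below. Its infimum is thus
$(Nc^*)^{2/N}=\sigma$. This proves both \eqref{energy} and the optimality
of its constant.
\end{proof}

\begin{remark}
The restriction $N\geq4$ is needed. For $N=3$, the region $\eps<|x|<r$
makes \eqref{green} at most $-c\eps|\log\eps|$, while $|U_\eps|_2^2$ and
$|U_\eps|_\tz^\tz$ are $O(\eps)$. The proof of Lemma~\ref{test} then gives
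$c_\alpha<c^*$ for every $\alpha$, so \eqref{energy} and \eqref{main}
fail.
\end{remark}

\appendix

\section{The energy on the Nehari manifold}

For completeness, we repeat the computation of $\Psi_\alpha$
from~\cite{CG}. The quantities $\Psi_\alpha$, $\beta$ and $\delta$ are
homogeneous of degree zero, so let $|u|_\ts=1$. Then $\|u\|^2=\beta$ and
$\alpha|u|_\tz^\tz=2\delta\sqrt\beta$. With $t=t_\alpha(u)$ and
$\tau:=t^{2/(N-2)}$, the equation $J_\alpha(tu)=0$ reads
$\beta+2\delta\sqrt\beta\,\tau-\tau^2=0$. Hence $\tau=\sqrt\beta\,z$,
where $z:=\delta+\sqrt{\delta^2+1}$. Since $t^2=\tau^{N-2}$ and
$t^\ts=\tau^N$,
\begin{equation}\label{psi}
\begin{split}
\Psi_\alpha(u)&=\Phi_\alpha(tu)-\frac1\tz J_\alpha(tu)
=\Big(\frac12-\frac1\tz\Big)\beta\tau^{N-2}
+\Big(\frac1\tz-\frac1\ts\Big)\tau^N\\
&=\frac{\beta^{N/2}}{N\,\tz}\Big[z^N+\frac\ts2z^{N-2}\Big].
\end{split}
\end{equation}

\end{document}
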